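\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\G{\mathbb{G}}
\newcommand\calF{\mathcal{F}}
\newcommand\calO{\mathcal{O}}
\newcommand\calN{\mathcal{N}}
\newcommand\veps{\varepsilon}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\ind{\mathbf{1}}
\newcommand\as{\qquad\text{a.s.}}
\newcommand\liml{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\title[Sharp thresholds for RCBAR processes]
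{Sharp thresholds for least squares estimation in random coefficient bifurcating autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least squares estimator of a random coefficient bifurcating autoregressive process without any stability assumption. We give a necessary and sufficient condition for its asymptotic normality at the standard rate, under which we also prove a law of the iterated logarithm and a quadratic strong law. For the slope estimators, we compute the exact exponential rate of convergence for all parameter values and, given moments of some order larger than two, we characterize strong consistency, critical cases included. The proofs combine martingale arguments with the freezing transition of branching random walks.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when least squares (LS) estimation works for random coefficient bifurcating autoregressive (RCBAR) processes. These processes combine the bifurcating autoregressions of Cowan and Staudte \cite{CS}, designed for cell lineage data, with the random coefficient autoregressions of Nicholls and Quinn \cite{NQ}. Individual $k$ has two daughters $2k$ and $2k+1$, whose characteristics are
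\begin{equation}\label{model}
\begin{cases}
X_{2k}=a_kX_k+\veps_{2k},\\
X_{2k+1}=b_kX_k+\veps_{2k+1}.
\end{cases}
\end{equation}
One wishes to estimate the slopes $a=\E[a_1]$, $b=\E[b_1]$ and the intercepts $c=\E[\veps_2]$, $d=\E[\veps_3]$ from the first $n$ generations.

Bercu and Blandin \cite{BB} proved that the squared error of the LS estimator is $\calO(n2^{-n})$ almost surely, together with a quadratic strong law and central limit theorems. They assume that $\E[a_1^{16}]<1$, $\E[b_1^{16}]<1$ and that the noise has sixteen moments (we refer throughout to the arXiv version). De Saporta, G\'egout-Petit and Marsalle \cite{SGM} allow missing data and correlation between the coefficients and the noise. On a complete tree, they obtain consistency when $\E[a_1^8+b_1^8]<2$. When $\E[a_1^{16}+b_1^{16}]<2$, they obtain asymptotic normality and the rate $o(n^\delta2^{-n})$ for all $\delta>1/2$. In both cases the noise has moments of the same order. Blandin \cite{Bl} needs fewer moments, but for a different, weighted, estimator. These works build on the martingale approach of \cite{BSG} and the Markov chain approach of Guyon \cite{Gu}.

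We replace these sufficient conditions by exact ones. Suppose that the coefficients are really random, and let $\lambda=\E[a_1^2+b_1^2]$.
\begin{itemize}
\item The central limit theorem holds at the standard rate if and only if $\E[a_1^4+b_1^4]<2$ and the noise has four moments. The exact almost sure order of the squared error is then $2^{-n}\log n$.
\item With second moments only, the error on the slopes has an explicit almost sure exponent, for all values of the parameters.
\item With moments of some order larger than two, the slope estimators are strongly consistent if and only if $\lambda<2$, or the entropy
\begin{equation}\label{defH}
H=-\E\Bigl[\frac{a_1^2}{\lambda}\log\frac{a_1^2}{\lambda}+\frac{b_1^2}{\lambda}\log\frac{b_1^2}{\lambda}\Bigr]
\end{equation}
is positive, or $H=0$ and the model belongs to one of two explicit families.
\end{itemize}
In particular, LS can be consistent for arbitrarily explosive RCBAR processes. This contrasts with explosive random coefficient autoregressions on a line \cite{HB}. We also characterize consistency of the intercept estimators, except on one hypersurface which we leave open. We do not study limit laws outside the range of the central limit theorem.

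Several ideas are borrowed. The condition $H>0$ is the non-degeneracy condition of Kahane and Peyri\`ere \cite{KP} and Biggins \cite{Bi1}. Our growth exponents adapt to the affine recursion \eqref{model} the free energy of Derrida and Spohn \cite{DS} and Chauvin and Rouault \cite{CR}. We use embedded Galton--Watson processes as in \cite{Bi2}, and the change of measure of \cite{Ly}. Deriving a law of the iterated logarithm from truncation and conditional Berry--Esseen bounds is a method of Asmussen and Hering \cite{AH}, see also Iksanov and Kabluchko \cite{IK}. Such a law is proved in \cite{BDG} for bifurcating Markov chains under stronger integrability conditions. A general strong law of large numbers is proved in \cite{BBC}, under an $L\log L$ condition and convergence in weighted total variation. We need neither.

Sections 2 and 3 present the model and the estimators, and Section 4 introduces the underlying branching random walk. The results are stated in Section 5. Section 6 collects a few tools, and the remaining sections contain the proofs.

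\section{Random coefficient bifurcating autoregressive processes}

In \eqref{model}, the vectors $\xi_k=(a_k,b_k,\veps_{2k},\veps_{2k+1})$, $k\ge1$, are i.i.d.\ and independent of $X_1$, and $(a_k,b_k)$ is independent of $(\veps_{2k},\veps_{2k+1})$. The ancestor $X_1$ is arbitrary. By conditioning, we take it deterministic in the proofs. The $n$-th generation is $\G_n=\{2^n,\dots,2^{n+1}-1\}$, and $\T_n=\G_0\cup\dots\cup\G_n$. We set $\calF_n=\sigma(X_1,\xi_k,k\in\T_{n-1})$. We write $u\preceq k$ if $u$ is $k$ or an ancestor of $k$, and $u\prec k$ if moreover $u\ne k$. Our hypotheses are as follows.
\begin{enumerate}[\bf(H.1)]
\item The vector $\xi_1$ is square integrable and $\Cov(\veps_2,\veps_3)$, the covariance matrix of the noise, is positive definite.
\item The coefficients are random, that is, $\Var(a_1)+\Var(b_1)>0$.
\item The vector $\xi_1$ has a finite moment of some order $p_0\in(2,4]$.
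\end{enumerate}
Hypothesis (H.1) is always in force. Under (H.2), we assume by symmetry that $\Var(a_1)>0$. The letters $C$ and $\kappa$ denote positive constants which may change from line to line.

\section{Least squares estimators}

Let $V_{2k}=(a_k-a)X_k+\veps_{2k}-c$ and $V_{2k+1}=(b_k-b)X_k+\veps_{2k+1}-d$. Put $\Phi_k=(X_k,1)^t$ and $S_n=\sum_{k\in\T_n}\Phi_k\Phi_k^t$. The LS estimator of $\theta=(a,c,b,d)^t$ is
\[
\wh\theta_n=(\wh a_n,\wh c_n,\wh b_n,\wh d_n)^t=(I_2\otimes S_{n-1})^{-1}\sum_{k\in\T_{n-1}}\begin{pmatrix}X_{2k}\\X_{2k+1}\end{pmatrix}\otimes\Phi_k .
\]
The noise being non-degenerate, $S_n$ is a.s.\ invertible for large $n$. Estimators are set to zero when they are not defined. We have
\begin{equation}\label{mart}
\wh\theta_n-\theta=(I_2\otimes S_{n-1})^{-1}M_n,\qquad M_n=\sum_{k\in\T_{n-1}}\begin{pmatrix}V_{2k}\\V_{2k+1}\end{pmatrix}\otimes\Phi_k .
\end{equation}
Let $\ol X_n$ and $\ol V_n$ be the averages of $X_k$ and $V_{2k}$ over $k\in\T_n$. Let $\Lambda_n=\sum_{k\in\T_n}X_k^2$ and $D_n=\Lambda_n-|\T_n|\ol X_n^2$. Then
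\begin{equation}\label{slope}
\wh a_{n+1}-a=\frac1{D_n}\sum_{k\in\T_n}(X_k-\ol X_n)V_{2k},\qquad
\wh c_{n+1}-c=\ol V_n-\ol X_n(\wh a_{n+1}-a),
\end{equation}
and similarly for $\wh b_{n+1}$ and $\wh d_{n+1}$. For $k\in\G_n$, the coefficients of $a_k-a$ in these two expressions are the $\calF_n$-measurable weights
\begin{equation}\label{weights}
w_k=\frac{X_k(X_k-\ol X_n)}{D_n},\qquad
w_k'=\frac{X_k}{|\T_n|}-\ol X_nw_k=\frac{\Lambda_n}{|\T_n|D_n}X_k(1-t_nX_k),
\end{equation}
where $t_n=|\T_n|\ol X_n/\Lambda_n$.

Finally, let $\psi_k=(X_k^2,1)^t$. For $i,j\in\{0,1\}$ and $k\in\G_l$, we have $\E[V_{2k+i}V_{2k+j}|\calF_l]=\psi_k^t\nu^{ij}$, where $\nu^{ij}\in\R^2$ consists of the corresponding entries of the covariance matrices $\Cov(a_1,b_1)$ and $\Cov(\veps_2,\veps_3)$. As in \cite{BB}, these variances and covariances are estimated by
\[
\wh\nu_n^{\,ij}=\Bigl(\sum_{k\in\T_{n-1}}\psi_k\psi_k^t\Bigr)^{-1}\sum_{k\in\T_{n-1}}\wh V_{2k+i}\wh V_{2k+j}\psi_k,
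\]
where, for $k\in\G_l$, $\wh V_{2k}=X_{2k}-\wh a_lX_k-\wh c_l$ and $\wh V_{2k+1}=X_{2k+1}-\wh b_lX_k-\wh d_l$.

\section{A branching random walk approach}

Put $\beta_{2k}=a_k$, $\beta_{2k+1}=b_k$, $\veps_1=X_1$ and $\Pi_{u,k}=\prod_{u\prec v\preceq k}\beta_v$. Then $\log|\Pi_{1,k}|$ is a branching random walk, and
\begin{equation}\label{expand}
X_k=\sum_{u\preceq k}\Pi_{u,k}\veps_u .
\end{equation}
Along a uniformly chosen branch, the process is $Y_i=A_iY_{i-1}+B_i$ with $Y_0=X_1$. Here the $(A_i,B_i)$ are i.i.d.\ copies of a pair $(A,B)$ equal to $(a_1,\veps_2)$ or $(b_1,\veps_3)$ according to a fair coin. Let $m_q=\E[|A|^q]$ for $q>0$ and $m_0=\P(A\ne0)$, so that $\lambda=2m_2$. If $p\ge1$, $m_p<1$ and $\E[|B|^p]<\infty$, then the series
\[
Y=\sum_{j\ge1}A_1\cdots A_{j-1}B_j
\]
converges absolutely in $L^p$. Its sum is not constant, since the noise is not.

The estimators are governed by the sums
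\[
Z_n(p)=\sum_{k\in\G_n}|X_k|^p,\qquad Z_n^*(p)=\inf_{y\in\R}\sum_{k\in\G_n}\min(|X_k|,|X_k-y|)^p .
\]
We write $Z_n=Z_n(2)$ and $\|w\|_n^2=\sum_{k\in\G_n}w_k^2$. Since $|x(1-tx)|\ge\frac12\min(|x|,|x-1/t|)$,
\begin{equation}\label{wlow}
Z_n^*(2)\le D_n\le\Lambda_n,\qquad \|w\|_n^2\ge\frac{Z_n^*(4)}{D_n^2},\qquad \|w'\|_n^2\ge\frac{Z_n^*(2)}{4|\T_n|^2}.
\end{equation}
Let $\alpha=\sup\{q\le4:\E[|B|^q]<\infty\}\in[2,4]$. For $2\le p\le4$, define
\[
\gamma_p=\inf_{0<q\le p}\frac{\log(2\max(1,m_q))}{q},\qquad
\ol\gamma_p=\max\Bigl(\gamma_p,\frac{\log2}{\alpha}\Bigr),\qquad r=2(\gamma_2-\ol\gamma_4).
\]
Note that $\ol\gamma_2=\gamma_2\ge\frac12\log2$. The infimum defining $\gamma_2$ is attained, so the last inequality is strict if and only if $\lambda>2$.

Under (H.2) and (H.3), the entropy $H$ in \eqref{defH} is finite, with $0\log0=0$. We call the model \emph{percolative} if $a_1^2,b_1^2\in\{0,\lambda\}$ a.s.\ and $\P(a_1b_1\ne0)>0$. In that case $H=0$.

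\section{Main results}

\begin{Lem}\label{LLN}
Let $p\ge1$, $m_p<1$ and $\E[|B|^p]<\infty$. Suppose that $\Theta(\xi_1)$ is integrable and that $|f(x)-f(y)|\le C|x-y|(1+|x|+|y|)^{p-1}$. Then
\[
\lim_{n\to\infty}\frac1{|\G_n|}\sum_{k\in\G_n}f(X_k)\Theta(\xi_k)=\E[f(Y)]\,\E[\Theta(\xi_1)]\as
\]
The same holds with $\T_n$ in place of $\G_n$.
\end{Lem}

\begin{Prop}\label{growth}
Assume (H.1) and (H.2). For $2\le p\le4$,
\[
p\gamma_p\le\liminf_{n\to\infty}\frac{\log Z_n^*(p)}n\le\limsup_{n\to\infty}\frac{\log Z_n(p)}n\le p\ol\gamma_p\as
\]
If $\alpha<4$, then also $\limsup n^{-1}\log\max_{k\in\G_n}|X_k|\ge\alpha^{-1}\log2$ a.s.
\end{Prop}

\noindent Our first theorem gives the rate of convergence of the slopes.

\begin{Theo}\label{rate}
Assume (H.1) and (H.2). Then $0\le r\le\frac12\log2$ and
\[
\limsup_{n\to\infty}\frac1n\log\bigl(|\wh a_n-a|+|\wh b_n-b|\bigr)=-r\as
\]
\end{Theo}

\noindent This does not decide consistency when $r=0$. The next two theorems address that question.

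\begin{Theo}\label{consist}
Assume (H.1) to (H.3). Then $(\wh a_n,\wh b_n)\to(a,b)$ a.s.\ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\lambda<2$;
\item $\lambda=2$ and $H\ge0$;
\item $\lambda>2$ and $H>0$;
\item $\lambda>2$ and the model is percolative.
\end{enumerate}
In all other cases, $\P((\wh a_n,\wh b_n)\to(a,b))=0$. In case (i), $\wh\theta_n\to\theta$ a.s.\ under (H.1) alone.
\end{Theo}

\begin{Theo}\label{intercept}
Assume (H.1) to (H.3) and one of (i) to (iv). If $|a+b|<2e^r$, then $\wh\theta_n\to\theta$ a.s.\ if and only if either $\lambda<4$, or $\lambda=4$ and $H=0$. If $|a+b|>2e^r$, then $\wh\theta_n$ is not strongly consistent.
\end{Theo}

The only case left open is $|a+b|=2e^r$. It cannot occur when $|a+b|<2$, and in particular when $\lambda\le2$.

We now turn to asymptotic normality. With $\Phi=(Y,1)^t$, let $\Gamma=I_2\otimes\E[\Phi\Phi^t]$ and
\[
L=\Cov(\veps_2,\veps_3)\otimes\E[\Phi\Phi^t]+\Cov(a_1,b_1)\otimes\E[Y^2\Phi\Phi^t],\qquad \Omega=\Gamma^{-1}L\Gamma^{-1}.
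\]

\begin{Theo}\label{CLT}
Assume (H.1) and
\begin{equation}\label{four}
\E[a_1^4+b_1^4]<2,\qquad \E[\veps_2^4+\veps_3^4]<\infty .
\end{equation}
Then $E_n=\sqrt{|\T_{n-1}|}\,(\wh\theta_n-\theta)$ satisfies
\begin{gather}
E_n\liml\calN(0,\Omega),\label{c1}\\
\limsup_{n\to\infty}\frac{\|E_n\|^2}{2\log n}=\lambda_{\max}(\Omega)\as\label{c2}\\
\lim_{n\to\infty}\frac1n\sum_{l=1}^nE_lE_l^t=\Omega\as\label{c3}
\end{gather}
Conversely, if (H.1) and (H.2) hold and \eqref{four} fails, then $(E_n)$ is not tight.
\end{Theo}

\begin{Theo}\label{variance}
Assume (H.1) and \eqref{four}. Let $\psi=(Y^2,1)^t$ and suppose that $Q=\E[\psi\psi^t]$ is invertible. Then $\wh\nu_n^{\,ij}\to\nu^{ij}$ a.s. If moreover $\E[a_1^8+b_1^8]<2$ and $\E[\veps_2^8+\veps_3^8]<\infty$, then \eqref{c1} to \eqref{c3} hold for $\sqrt{|\T_{n-1}|}\,(\wh\nu_n^{\,ij}-\nu^{ij})$, with $\Omega$ replaced by $Q^{-1}\E[v^{ij}(Y)\psi\psi^t]Q^{-1}$, where $v^{ij}(y)=\Var(V_{2+i}V_{2+j}\,|\,X_1=y)$.
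\end{Theo}

\begin{Rem}
The matrix $Q$ is invertible unless $a_1=b_1=0$ a.s. Indeed, if $s\ne0$ is in the support of $a_1$, say, then the support of $Y$ contains $s\operatorname{supp}Y+\operatorname{supp}\veps_2$, so it is infinite.
\end{Rem}

\begin{Rem}
For positive definite $\Lambda$, \eqref{c3} gives $n^{-1}\sum_{l\le n}E_l^t\Gamma\Lambda^{-1}\Gamma E_l\to\operatorname{tr}(\Lambda^{-1}L)$ a.s. This is the form of the quadratic strong law in \cite{SGM}. The arXiv version of \cite{BB} prints $\Lambda$ in place of $\Gamma\Lambda^{-1}\Gamma$.
\end{Rem}

\begin{Rem}
Suppose that $\log a_1$ and $\log b_1$ have law $\calN(\mu,v)$ with $v>0$, and that the noise is Gaussian. The results of \cite{BB} require $\mu<-8v$, whereas \eqref{c1} holds exactly when $\mu<-2v$. Here $H=\log2-2v$. Hence the slope estimators are strongly consistent exactly when $\mu<-v$, or $v<\frac12\log2$, or $v=-\mu=\frac12\log2$.
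\end{Rem}

\section{Some preliminary tools}

We use freely L\'evy's conditional Borel--Cantelli lemma: for $\mathcal E_n\in\calF_{n+1}$, almost surely, $\mathcal E_n$ occurs infinitely often if and only if $\sum\P(\mathcal E_n|\calF_n)=\infty$. Also, let $v_i,\rho_i\ge0$ be adapted to a filtration $(\mathcal G_i)$, with $\E[v_{i+1}|\mathcal G_i]\le v_i+\rho_i$. Optional stopping gives, for $I\le\infty$,
\begin{equation}\label{maximal}
\P\Bigl(\sup_{i\le I}v_i>x\Bigr)\le\frac1x\Bigl(\E[v_0]+\sum_{i<I}\E[\rho_i]\Bigr).
\end{equation}
The classical inequalities for sums of independent variables that we quote can be found in \cite{Pe}.

\begin{Lem}\label{tool}
For each $n$, let $(z_k)_{k\in\G_n}$ be $\calF_n$-measurable.
\begin{enumerate}[\rm(a)]
\item If $\Theta(\xi_1)$ is centered and belongs to $L^s$ with $s\ge2$, then for all $\vartheta>1/s$ we have $\sum_{k\in\G_n}z_k\Theta(\xi_k)=\calO(n^\vartheta\|z\|_n)$ a.s.
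\item If $\Var(a_1)>0$, there is $\delta>0$, depending only on the law of $a_1$, such that for every $y$ measurable with respect to $\calF_n$ and the noise,
\[
\P\Bigl(\Bigl|y+\sum_{k\in\G_n}z_k(a_k-a)\Bigr|\ge\delta\|z\|_n\,\Big|\,\calF_n\Bigr)\ge\delta .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
By the Marcinkiewicz--Zygmund inequality, the conditional $s$-th moment of the sum in (a) is at most $C\|z\|_n^s$. Markov's inequality and Borel--Cantelli give (a).

For (b), it suffices by symmetrization to consider $T=\sum z_k\Delta_k$, where $\Delta_k$ is the difference of two independent copies of $a_k$. Choose $\eta>0$ with $\pi=\P(|\Delta_1|\ge\eta)>0$. With probability at least $\pi/2$, we have $\sum z_k^2\Delta_k^2\ge\pi\eta^2\|z\|_n^2/2$. Given the $|\Delta_k|$, $T$ is a Rademacher sum, so the Paley--Zygmund inequality gives $T^2\ge\frac12\sum z_k^2\Delta_k^2$ with probability at least $1/12$.
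\end{proof}

\begin{Lem}\label{diverge}
Let $p\in\{2,4\}$. If $m_p\ge1$ or $\E[B^p]=\infty$, then $2^{-n}Z_n(p)\to\infty$ a.s. If $\lambda\ge2$ and (H.3) holds, there is a deterministic $\kappa>0$ such that, a.s., $Z_n\ge\kappa n2^n$ for large $n$.
\end{Lem}

\begin{proof}
Obtain $Y_j'$ from $Y_j$ by keeping the branch and the coefficients and resampling the noise. Then $U_j=Y_j-Y_j'=\sum_{i\le j}A_j\cdots A_{i+1}(B_i-B_i')$ does not depend on $Y_0$. Its terms are conditionally independent and symmetric, so
\[
\E[U_j^p]\ge\E[(B_1-B_1')^p]\sum_{i<j}m_p^i .
\]
For any starting point, $\E[Y_j^p\wedge R]\ge2^{-p}\E[U_j^p\wedge R]$. Given $\calF_{n-j}$, the variable $2^{-n}\sum_{k\in\G_n}X_k^p\wedge R$ is an average of $2^{n-j}$ independent variables with values in $[0,R]$. Hence
\[
\P\bigl(2^{-n}Z_n(p)\le2^{-p}\E[U_j^p\wedge R]-1\bigr)\le R^22^{j-n}.
\]
Fixing $j$ and $R$ large gives the first claim. For the second, take $p=2$, $R=2^{n/4}$ and $j=[\eta n]$. As $\E[|U_j|^{p_0}]\le C^j$, we have $\E[U_j^2\wedge R]\ge\kappa j-C^jR^{1-p_0/2}$. The last term tends to zero if $\eta$ is small, and $R^22^{j-n}$ is then summable.
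\end{proof}

\section{Proof of the keystone Lemma \ref{LLN}}

For each $n$, let $\ol\zeta_n$ be an average of $2^n$ independent copies of an integrable variable $\zeta$. Nothing is assumed about the dependence between different $n$. Truncation at $2^nt$ and Chebyshev's inequality give
\begin{multline*}
\sum_{n\ge0}\P\bigl(|\ol\zeta_n-\E[\zeta;|\zeta|\le2^nt]|>t\bigr)\\
\le\sum_{n\ge0}\Bigl(2^n\P(|\zeta|>2^nt)+\frac{\E[\zeta^2;|\zeta|\le2^nt]}{2^nt^2}\Bigr)\le\frac{4\E|\zeta|}t .
\end{multline*}
Consequently,
\begin{equation}\label{rows}
\ol\zeta_n\to\E[\zeta]\quad\text{a.s.},\qquad \P\Bigl(\sup_n|\ol\zeta_n|>2t\Bigr)\le\frac{4\E|\zeta|}t\quad\text{for }t\ge\E|\zeta| .
\end{equation}

We may assume $\Theta\ge0$. Define the seminorm $N_n(x)=(2^{-n}\sum_{k\in\G_n}\Theta(\xi_k)|x_k|^p)^{1/p}$. By \eqref{expand}, for $k\in\G_n$ we have $X_k=\sum_{j=0}^nT_k^j$, where $T_k^j=\Pi_{u,k}\veps_u$ with $u=[k/2^j]$. For $j<n$, group the individuals according to their ancestor in $\G_{n-j-1}$. This shows that $N_n(T^j)^p$ is an average of $2^{n-j-1}$ i.i.d.\ variables, whose law does not depend on $n$ and whose mean is $Cm_p^j$.

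Fix $\rho\in(m_p,1)$. By \eqref{rows} and Borel--Cantelli, a.s.\ $\sup_{n>j}N_n(T^j)^p\le2\rho^j$ for all large $j$. Moreover $N_n(T^n)\to0$ a.s., since $\E[N_n(T^n)^p]\le Cm_p^n$. Therefore $X^J_k=\sum_{j<J}T_k^j$ satisfies
\[
\lim_{J\to\infty}\limsup_{n\to\infty}N_n(X-X^J)=0\as
\]
Now group the individuals according to their ancestor in $\G_{n-J}$. By \eqref{rows},
\[
2^{-n}\sum_{k\in\G_n}f(X_k^J)\Theta(\xi_k)\to\E[f(Y^J)]\E[\Theta(\xi_1)]\as
\]
where $Y^J$ is the $J$-th partial sum of the series $Y$. The same applies to $|x|^p$ in place of $f$. By H\"older's inequality, replacing $X^J$ by $X$ changes the left-hand side by at most $CN_n(X-X^J)N_n(1+|X|+|X^J|)^{p-1}$. Since $Y^J\to Y$ in $L^p$, the result follows on letting $J\to\infty$. Toeplitz's lemma extends it to $\T_n$. \qed

\section{Proof of Proposition \ref{growth}}

\subsection{Upper bound}
Let $0<q\le p$ with $m_q<\infty$. By \eqref{expand},
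\begin{equation}\label{moment}
\E[Z_n(q)\,|\,\text{noise}]\le(n+1)^q\sum_{l=0}^n(2m_q)^{n-l}\sum_{u\in\G_l}|\veps_u|^q .
\end{equation}
For $0<s<\min(q,\alpha)$, the inner sum is at most $(\sum_{u\in\G_l}|\veps_u|^s)^{q/s}$, which is a.s.\ $\calO((l^22^l)^{q/s})$. Markov's inequality and Borel--Cantelli yield
\[
\limsup_{n\to\infty}\frac{\log Z_n(q)}{nq}\le\max\Bigl(\frac{\log(2m_q)}q,\frac{\log2}q,\frac{\log2}\alpha\Bigr)\as
\]
Since $Z_n(p)^{1/p}\le Z_n(q)^{1/q}$, the upper bound follows by optimizing over $q$.

\subsection{Lower bounds}
Let $\alpha<s<4$ and, say, $\E[|\veps_2|^s]=\infty$. Let $\veps'$ be an independent copy of $\veps_2$. By symmetrization and conditional independence,
\[
\P\Bigl(\max_{k\in\G_{n+1}}|X_k|>2^{n/s}\,\Big|\,\calF_n\Bigr)\ge\kappa\min\bigl(1,2^n\P(|\veps_2-\veps'|>2^{1+n/s})\bigr).
\]
The right-hand side is not summable, which proves the last assertion of the proposition. The bound on $Z_n^*(p)$ rests on the following lemma.

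\begin{Lem}\label{count}
Assume (H.1) and (H.2). Let $j\le n-2$, $h>0$, and let $K\geq 1$ be an integer. Let $\pi$ be the probability that $|\Pi_{1,k}|\ge h$ for at least $K$ individuals $k\in\G_j$, and put $g=2^{n-j}\pi$. Then
\[
\P\bigl(Z_n^*(p)<\kappa gKh^p\bigr)\le Ce^{-\kappa g},
\]
where $C$ and $\kappa$ do not depend on $n,j,h,K$.
\end{Lem}

\begin{proof}
For $s\ne0$, the support of $s\veps_2+\veps_4$ has at least three points. So there are $\delta>0$ and a small interval $I$ with $\P(a_1\in I)>0$ such that
\begin{equation}\label{three}
\P\bigl(\operatorname{dist}(s\veps_2+\veps_4,\{y_1,y_2\})\ge\delta\bigr)\ge\delta\qquad\text{for all }s\in I,\ y_1,y_2\in\R .
\end{equation}
Call $v\in\G_{n-j-2}$ good if $a_{2v}\in I$ and $4v$ has at least $K$ descendants $k\in\G_n$ with $|\Pi_{4v,k}|\ge h$. The number $G$ of good individuals is binomial with mean $\P(a_1\in I)g/4$. Hence $G\ge\kappa g$ outside an event of probability $Ce^{-\kappa g}$.

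Condition on all the coefficients, and on the noise outside generations $n-j-1$ and $n-j$. For $k\in\G_n$ descending from $4v$, $X_k$ is then a constant plus $\Pi_{4v,k}e_v$, where the variables $e_v=a_{2v}\veps_{2v}+\veps_{4v}$ are independent. Form $[G/2]$ disjoint pairs $(v,v')$ of good individuals. In each pair, match $K$ of the above descendants $k$ of $4v$ with $K$ of those, $k'$, of $4v'$.

Apply \eqref{three} to $e_v$ and then to $e_{v'}$. With probability at least $\delta^2$, the points $0,X_k,X_{k'}$ are at mutual distances at least $\delta h$. In that case, whatever $y$, one of $X_k,X_{k'}$ is at distance at least $\delta h/2$ from $\{0,y\}$. The proportions of such successful matches in the different pairs $(v,v')$ are independent, lie in $[0,1]$ and have means at least $\delta^2$. Hoeffding's inequality concludes the proof.
\end{proof}

Let $\phi(z)=\inf_{q\ge0}(\log(2m_q)-qz)$. Cram\'er's theorem holds on $\R$ without moment conditions \cite{CP}. Applied to $\log|A|$ given $A\neq0$, it states that
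\[
\mu_\ell=2^\ell\,\P(|A_1\cdots A_\ell|\ge e^{\ell z})\qquad\text{satisfies}\qquad \ell^{-1}\log\mu_\ell\to\phi(z).
\]
Fix $z$ with $\phi(z)>-\infty$, fix $t\in[0,1)$ with $(1-t)\log2+t\phi(z)>0$, and take $\ell$ large. Keep the individuals whose product of coefficients over each successive block of $\ell$ generations is at least $e^{\ell z}$ in modulus. They form a Galton--Watson process $(N_i)$ with bounded offspring of mean $\mu=\mu_\ell$. For $i\ge1$ we have $\E[N_i^2]\le Ci\mu^i\max(1,\mu^i)$, so by Paley--Zygmund
\[
\P(N_i\ge\mu^i/2)\ge\kappa\min(1,\mu^i)/i .
\]
Apply Lemma \ref{count} with $i=[tn/\ell]$, $j=i\ell$, $h=e^{jz}$ and $K=\lceil\mu^i/2\rceil$. Then $g$ grows exponentially in $n$, and $gK\ge\kappa2^{n-j}\mu^i/n$. Borel--Cantelli, followed by $\ell\to\infty$, gives
\[
\liminf_{n\to\infty}n^{-1}\log Z_n^*(p)\ge(1-t)\log2+t\phi(z)+ptz\as
\]

It remains to optimize. Let $\mathcal C$ be the set of points $(x,y)=((1-t)\log2+tu,\,tz)$ with $0\le t<1$ and $u\le\phi(z)$. It is convex because $\phi$ is concave, and it contains $(\log2,0)$. The lower limit is at least the supremum of $x+py$ over $\mathcal C\cap\{x>0\}$. By the Lagrange multiplier theorem for convex problems, this supremum equals $\sup_{\mathcal C}((1+\tau)x+py)$ for some $\tau\ge0$. Put $q=p/(1+\tau)$. By convex duality, $\sup_z(\phi(z)+qz)=\log(2m_q)$. So the supremum is
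\[
\frac pq\max\bigl(\log2,\log(2m_q)\bigr)\ge p\gamma_p .\qquad\qed
\]

\section{Proofs of the almost sure convergence results}

The \emph{exponent} of a sequence $(u_n)$ is $\limsup n^{-1}\log|u_n|$. All statements about exponents hold almost surely. Under (H.2), Proposition \ref{growth} and \eqref{wlow} show that $n^{-1}\log Z_n$, $n^{-1}\log D_n$ and $n^{-1}\log\Lambda_n$ all tend to $2\gamma_2$. So $\ol X_n$ has exponent at most $\gamma_2-\frac12\log2$. By Lemma \ref{tool}(a), the sums of $V_{2k}$, of $V_{2k+1}$ and of $X_k(\veps_{2k}-c)$ over $\G_n$ have exponents at most $\gamma_2$. Hence \eqref{slope} gives
\begin{equation}\label{reduce}
\wh a_{n+1}-a=\frac1{D_n}\sum_{k\in\T_n}X_k^2(a_k-a)+\calO\bigl(2^{-n/2+o(n)}\bigr)\as
\end{equation}
and similarly for $\wh b_{n+1}$. Moreover, $\Sigma_n=\sum_{k\in\G_n}X_k$ satisfies
\begin{equation}\label{mean}
\Sigma_{n+1}=(a+b)\Sigma_n+(c+d)2^n+\sum_{k\in\G_n}(V_{2k}+V_{2k+1}).
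\end{equation}
If $\lambda\le2$, then $|a+b|<2$ by (H.2), and $\gamma_2=\frac12\log2$. So \eqref{mean} yields
\begin{equation}\label{bounded}
\ol X_n=\calO(1)\quad\text{a.s.}\qquad\text{when }\lambda\le2 .
\end{equation}

\subsection{Proof of Theorem \ref{rate}}
Clearly $r\ge0$. The inequality $Z_n^2\le2^nZ_n(4)$ and Proposition \ref{growth} give $r\le\frac12\log2$. By Lemma \ref{tool}(a), the sum in \eqref{reduce} has exponent at most $2\ol\gamma_4$. So the error has exponent at most $-r$.

Conversely, we claim that $\|w\|_n$ has exponent at least $-r$. If $\ol\gamma_4=\gamma_4$, this follows from \eqref{wlow} and Proposition \ref{growth}. Otherwise $\alpha<4$, and $\max_{k\in\G_n}|X_k|$ has exponent at least $\ol\gamma_4$. On the other hand, $\ol X_n$ has exponent at most $\gamma_2-\frac12\log2\le\ol\gamma_4-\frac14\log2$. The claim then follows from \eqref{weights}. Lemma \ref{tool}(b) and Borel--Cantelli transfer this lower bound to $\wh a_{n+1}-a$. \qed

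\subsection{Proof of Theorem \ref{consist}: sufficiency}

\subsubsection*{The case $\lambda<2$}
Lemma \ref{LLN} with $p=2$ gives $M_n/|\T_{n-1}|\to0$ and $S_n/|\T_n|\to\E[\Phi\Phi^t]$, which is invertible. Hence $\wh\theta_n\to\theta$ a.s., under (H.1) alone.

\subsubsection*{The case $\lambda\ge2$, $H>0$}
Let $f(q)=q^{-1}\log(2m_q)$. By convexity of $\log m_q$, the function $q^2f'(q)$ is nondecreasing, and it equals $-H$ at $q=2$. Therefore
\begin{equation}\label{unfrozen}
\gamma_2=f(2)=\tfrac12\log\lambda\qquad\text{whenever }\lambda\ge2,\ H\ge0 .
\end{equation}
If $H>0$, there is $q\in(2,p_0]$ with $f(q)<f(2)$. As $m_q\ge1$ and $\alpha>2$, we get $\ol\gamma_4\le\ol\gamma_q<\gamma_2$. So $r>0$, and Theorem \ref{rate} applies.

\subsubsection*{The case $\lambda=2$, $H=0$}
Here $|A|$ is not constant, since otherwise $H=\log2$. Thus $m_{3/2}<1$ and $\E[Z_n(3/2)]\le C2^n$. Let $q=2+s$ with $s>0$ small. At $q=2$, the smooth convex function $\log m_q$ vanishes and has derivative $\frac12\log2$. So
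\[
2^{s/2}\le m_q\le2^{s/2}e^{Cs^2}.
\]
From $|x+y|^q\le|x|^q+C(|x|^{q-1}|y|+|y|^q)$ we get, uniformly in small $s$,
\[
\E[Z_{n+1}(q)|\calF_n]\le2m_qZ_n(q)+C(2^n+Z_n(3/2)).
\]
By \eqref{maximal},
\[
\P\Bigl(\sup_n(2m_q)^{-n}Z_n(q)>x\Bigr)\le\frac Cx\sum_{n\ge0}m_q^{-n}\le\frac C{sx}.
\]
Take $s=2^{-i/2}$ and $x=i^22^{i/2}$. Almost surely, for all large $i$ and $2^{i-1}<n\le2^i$, we have $Z_n(q)\le Cx2^{nq/2}$. Hence
\[
Z_n(4)^{1/2}\le Z_n(q)^{2/q}=\calO\bigl(2^n\sqrt n\,\log^2n\bigr)\as
\]
Apply Lemma \ref{tool}(a) with $1/p_0<\vartheta<1/2$. The sum in \eqref{reduce} is then $o(n2^n)$. By Lemma \ref{diverge} and \eqref{bounded}, $D_n\ge\kappa n2^n$ for large $n$. This proves the convergence.

\subsubsection*{The percolative case with $\lambda>2$}
The number $N_j$ of $k\in\G_j$ with $\Pi_{1,k}\ne0$ is a critical Galton--Watson process with positive finite variance. The theorems of Kolmogorov and Yaglom \cite{AN} give $\P(N_j>0)\le C/j$ and $\P(N_j\ge\kappa j)\ge\kappa/j$. Fix a small $\eta>0$. Apply Lemma \ref{count} with $n-j=\lceil(1+\eta)\log_2n\rceil$, $h=\lambda^{j/2}$ and $K=\lceil\kappa j\rceil$. Then $g\ge\kappa n^\eta$, so a.s.\ for large $n$,
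\begin{equation}\label{perclow}
D_n\ge\kappa\lambda^nn^{(1+\eta)(1-\log_2\lambda)} .
\end{equation}

In the other direction, consider the event that a line of nonzero coefficients joins generation $[(1-\eta)(i+1)]$ to generation $2^i$. Its probability is at most $C2^{-\eta i}$. Hence, a.s.\ for large $n$, only ancestors of generation larger than $l_n=[(1-\eta)\log_2n]$ contribute to \eqref{expand} for $k\in\G_n$. Let $q\in\{2,p_0\}$. For fixed $l$, the sequence
\[
\sum_{u\in\G_l}|\veps_u|^q\,\#\{k\in\G_n:u\preceq k,\ \Pi_{u,k}\ne0\},\qquad n\ge l,
\]
is a nonnegative martingale with mean $C2^l$. By \eqref{maximal} and Borel--Cantelli, its supremum over $n$ is a.s.\ $\calO(l^22^l)$. Minkowski's inequality then gives
\begin{equation}\label{percup}
Z_n(q)^{2/q}=\calO\Bigl(\Bigl(\sum_{l>l_n}(l^22^l)^{1/q}\lambda^{(n-l)/2}\Bigr)^2\Bigr)
=\calO\bigl(\lambda^nn^{(1-\eta)(2/q-\log_2\lambda)}\log^2n\bigr).
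\end{equation}
The coefficients are bounded, so Lemma \ref{tool}(a) applies with $\vartheta=\eta$. Use $Z_n(4)^{1/2}\le Z_n(p_0)^{2/p_0}$ together with \eqref{perclow} and \eqref{percup}. The main term of \eqref{reduce} is then $\calO(n^{2/p_0-1+C\eta})$, which tends to zero if $\eta$ is small. \qed

\subsection{Proof of Theorem \ref{consist}: necessity}
The remaining cases are $\lambda\ge2$ with $H<0$, and $\lambda>2$ with $H=0$ and a non-percolative model. We shall prove that
\begin{equation}\label{atom}
\limsup_{n\to\infty}\ \frac1{\Lambda_n}\max_{k\in\G_n}X_k^2>0\as
\end{equation}
Since $\ol X_n^2\le\Lambda_n/|\T_n|$ and $D_n\le\Lambda_n$, this implies $\limsup\|w\|_n>0$. Lemma \ref{tool}(b) and Borel--Cantelli then show that, a.s., $\wh a_n$ does not converge to $a$.

We first bound the future growth of $Z_n$. We have
\begin{align*}
\E[Z_{n+1}|\calF_n]&\le\lambda Z_n+C(Z_n(1)+2^n),\\
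\E[Z_{n+i}(1)|\calF_n]&\le2^i\Bigl(m_1^iZ_n(1)+C2^n\sum_{l<i}m_1^l\Bigr),
\end{align*}
and $Z_n(1)\le Z_n+2^n$. If $\lambda>2$, then $\max(1,m_1)<m_2$. If $\lambda=2$, then $|A|$ is not constant, so $m_1<1$. Hence \eqref{maximal} gives, for $I\ge1$,
\begin{equation}\label{future}
\P\Bigl(\sup_{i\le I}\lambda^{-i}Z_{n+i}>x\,\Big|\,\calF_n\Bigr)\le\frac Cx\times
\begin{cases}Z_n+2^n&\text{if }\lambda>2,\ I=\infty,\\ Z_n+I2^n&\text{if }\lambda=2 .\end{cases}
\end{equation}

Suppose first that $A^2\in\{0,\lambda\}$ a.s. Then $H=0$, so $\lambda>2$ and the model is not percolative. Thus exactly one of $a_k,b_k$ is nonzero, for every $k$. Along the unique branch with nonzero coefficients, $X_k/\Pi_{1,k}$ converges to $\sum_u\veps_u/\Pi_{1,u}$. Given the coefficients, this is a convergent series of independent terms whose largest atoms are bounded away from $1$. By L\'evy's continuity theorem for such series, its law has no atom, so the limit is a.s.\ nonzero. As $\Lambda_n=\calO(\lambda^n)$ by \eqref{future}, we obtain \eqref{atom}.

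In all other cases we use the following lemma.

\begin{Lem}\label{passage}
Assume (H.3), $\lambda\ge2$, $H\le0$ and $\P(A^2\notin\{0,\lambda\})>0$. There are $\kappa>0$ and $K\ge1$ with the following property. For every $t\ge0$, with probability at least $\kappa e^{-t}$, there exist $i\ge0$ and $k\in\G_i$ such that
\[
\Pi_{1,k}^2\ge e^t\lambda^i,\qquad\sum_{1\prec v\preceq k}\Bigl|\frac{\veps_v}{\Pi_{1,v}}\Bigr|\le K,
\]
and also $i\le K(1+t)$ if $H<0$.
\end{Lem}

\begin{proof}
Under $\wh\P$, let the $(A_i,B_i)$ be i.i.d.\ with density $A^2/m_2$ with respect to their original law. The random walk $R_i=\log(A_1^2\cdots A_i^2/\lambda^i)$ has mean $-H\ge0$ and finite variance, and it is not identically zero. If $F$ is a nonnegative function of an ancestral line which vanishes when one of its coefficients does, then
\begin{equation}\label{mto}
\E\Bigl[\sum_{k\in\G_i}F(k)\Bigr]=\wh\E[e^{-R_i}F].
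\end{equation}
We use standard facts on ladder heights \cite[Chapters XII and XVIII]{Fe}. The time $\tau=\inf\{i:R_i\ge t\}$ is finite. The ascending ladder height has a finite mean, so the overshoots $R_\tau-t$, $t\ge0$, are tight. Let $U^+$ and $U^-$ be the renewal measures of the strict ascending ladder heights and of the moduli of the weak descending ones. Both are uniformly bounded on unit intervals. Splitting the path at its first maximum gives, for $s>0$ and uniformly in $t$,
\begin{equation}\label{green}
\sum_{i\ge0}\wh\E[e^{s(R_i-t)};\tau>i]=\int_{[0,t)}e^{s(x-t)}U^+(dx)\int_{[0,\infty)}e^{-sy}U^-(dy)\le C .
\end{equation}
Next, $\sum_i|B_i/(A_1\cdots A_i)|$ is finite $\wh\P$-a.s., because $\wh\E[\log A^2]=\log\lambda-H>0$ and $\wh\E|B|<\infty$. If $H<0$, the variables $\tau/(1+t)$ are tight. Choose $K$ such that, with $\wh\P$-probability at least $1/2$, the overshoot and this series are at most $K$, and so is $\tau/(1+t)$ when $H<0$.

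Let $N_0$ be the number of individuals at which $\log(\Pi_{1,k}^2/\lambda^i)$, $k\in\G_i$, reaches $[t,\infty)$ for the first time along their line. Let $N\le N_0$ count those with the required properties. By \eqref{mto}, $\E[N]\ge\frac12e^{-t-K}$ and $\E[N_0]\le e^{-t}$. In the same way, the subtree of an individual at position $y$ contributes on average at most $\min(1,e^{y-t})$ to $N_0$. With $s=p_0/2-1\in(0,1]$,
\[
\E\bigl[\min(1,e^ya_1^2/\lambda)\min(1,e^yb_1^2/\lambda)\bigr]\le C\,\E[|a_1b_1|^{1+s}]\,e^{(1+s)y}.
\]
Decomposing pairs according to their last common ancestor and using \eqref{green}, we find
\[
\E[N_0(N_0-1)]\le C\sum_{i\ge0}\wh\E[e^{-R_i}e^{(1+s)(R_i-t)};\tau>i]\le Ce^{-t}.
\]
Therefore $\P(N>0)\ge\E[N]^2/\E[N_0^2]\ge\kappa e^{-t}$.
\end{proof}

Let $\mathcal A_n\in\calF_n$ be the event that $Z_n\ge\kappa n2^n$, that $\Lambda_n\le3Z_n$ and, if $\lambda=2$, that $Z_n\le e^n$. The first and third conditions hold for large $n$, by Lemma \ref{diverge} and Proposition \ref{growth}. The second holds infinitely often, since otherwise $\Lambda_n=\calO((3/2)^n)$. So $\mathcal A_n$ occurs infinitely often.

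Let $n$ be large and work conditionally on $\calF_n$, on $\mathcal A_n$. The individuals $u\in\G_n$ with $|X_u|\ge2K$ carry at least half of $Z_n$. Apply Lemma \ref{passage} in the subtree of each of them, with $t=\log(Z_n/X_u^2)$. The resulting events are independent, and their probabilities add up to at least $\kappa/2$. So one of them occurs with probability at least some constant $2\kappa_0>0$. It provides $i$ and $k\in\G_{n+i}$ with
\[
X_k^2=\Pi_{u,k}^2\Bigl(X_u+\sum_{u\prec v\preceq k}\frac{\veps_v}{\Pi_{u,v}}\Bigr)^2\ge\frac14\lambda^iZ_n ,
\]
and with $i\le2Kn$ if $\lambda=2$.

By \eqref{future}, there is a constant $x$ such that, outside an event of probability $\kappa_0$, we have $Z_{n+i}\le x\lambda^iZ_n$ for all $i$ (for all $i\le2Kn$ if $\lambda=2$). Then $\Lambda_{n+i}\le(3+2x)\lambda^iZ_n$. Let $\mathcal E_m=\{\max_{k\in\G_m}X_k^2\ge\Lambda_m/(12+8x)\}$. We have shown that $\P(\bigcup_{m\ge n}\mathcal E_m|\calF_n)\ge\kappa_0$ infinitely often. By L\'evy's zero-one law, these probabilities converge a.s.\ to the indicator of $\limsup\mathcal E_m$. This proves \eqref{atom}. \qed

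\subsection{Proof of Theorem \ref{intercept}}
By \eqref{unfrozen}, $2\gamma_2=\log\max(2,\lambda)$. If $\lambda>4$, then $\|w'\|_n\to\infty$ by \eqref{wlow}, and Lemma \ref{tool}(b) shows that $\wh c_n$ is not consistent. Assume from now on that $\lambda\le4$. Then $\ol V_n$ and its odd counterpart have exponents at most $\gamma_2-\log2\le0$.

Let $|a+b|>2e^r$. By \eqref{moment}, $\E[Z_n]\le C(n+1)^34^n$. So, by \eqref{mean}, $\Sigma_n/(a+b)^n$ is a convergent deterministic sequence plus an $L^2$-bounded martingale. Its limit has positive variance by (H.1). On the event that this limit is nonzero, $n^{-1}\log|\ol X_n|\to\log(|a+b|/2)>r$. On that event, \eqref{slope} and Theorem \ref{rate} show that $(\wh c_n,\wh d_n)$ is unbounded.

Let $|a+b|<2e^r$. If $r>0$, then \eqref{mean} and Theorem \ref{rate} show that the products of $\ol X_n$ with the two slope errors have negative exponents. If $r=0$, then $|a+b|<2$. In that case these products tend to zero as soon as
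\begin{equation}\label{small}
\sum_{k\in\G_n}V_{2k}=o(2^n),\qquad\sum_{k\in\G_n}V_{2k+1}=o(2^n),
\end{equation}
because $\ol X_n$ is then bounded. So \eqref{small} implies $\wh\theta_n\to\theta$ in both cases. It holds if $\lambda<4$. It also holds if $\lambda=4$ and $H=0$. Indeed the model is then percolative, \eqref{percup} gives $Z_n=\calO(4^nn^{-1/2})$, and Lemma \ref{tool}(a) applies to the bounded coefficients with any $\vartheta>0$.

Finally, let $\lambda=4$ and $H>0$, so that $r>0$. Choose $q\in(2,p_0]$ with $\ol\gamma_q<\gamma_2=\log2$. The difference $Z_{n+1}-4Z_n$ is the sum of $\sum_{k\in\G_n}(a_k^2+b_k^2-4)X_k^2$ and a remainder. By the von Bahr--Esseen inequality, the first term has conditional moment of order $q/2$ at most $CZ_n(q)$. The remainder has conditional $L^1$ norm at most $C((2^nZ_n)^{1/2}+2^n)$. So both have exponents less than $\log4$. Hence $Z_{n+1}/(4Z_n)$ tends to $1$ exponentially fast, and $4^{-n}Z_n$ has a positive limit. By Lemma \ref{tool}(b), $\ol V_n$ does not tend to zero, and neither does $\wh c_n-c$. \qed

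\section{Proofs of the asymptotic normalities}

\begin{Prop}\label{gauss}
Let $p$ be an even integer with $m_p<1$ and $\E[B^p]<\infty$. Let $F(x,\xi)=\sum_{i=0}^{p/2}x^i\Theta_i(\xi)$, where the $\Theta_i(\xi_1)$ are centered and square integrable. Put $\sigma^2=\E[F(Y,\xi_1)^2]$, with $Y$ independent of $\xi_1$, and $T_n=|\T_{n-1}|^{-1/2}\sum_{k\in\T_{n-1}}F(X_k,\xi_k)$. Then $T_n\liml\calN(0,\sigma^2)$ and
\[
\limsup_{n\to\infty}\frac{T_n}{\sqrt{2\log n}}=\sigma,\qquad\lim_{n\to\infty}\frac1n\sum_{l=1}^nT_l^2=\sigma^2\as
\]
\end{Prop}

\begin{proof}
We may assume $\sigma>0$. Otherwise, apply the result to $F+\eta(\veps_2-c)$ and to $\eta(\veps_2-c)$, and let $\eta\to0$.

\emph{Truncation.} Put $F_k=F(X_k,\xi_k)$ and $\Theta=\sum_i|\Theta_i|$. Reversing the order of the $(A_i,B_i)$ shows that every $|Y_n|$ is stochastically dominated by
\[
Y^*=\sum_{j\ge1}|A_1\cdots A_{j-1}|\,(|X_1|+|B_j|)\in L^p .
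\]
Let $\varphi(t)=\min(t,t^3)$ and $\rho_n=\sum_{k\in\G_n}\E[\varphi(2^{-n/2}|F_k|)|\calF_n]$. The function $\varphi$ is increasing and $\sum_n2^n\varphi(2^{-n/2}t)\le Ct^2$. Therefore
\[
\sum_n\E[\rho_n]\le C\,\E[(1+Y^*)^p]\,\E[\Theta(\xi_1)^2]<\infty .
\]
For $k\in\G_n$ let $F_k'=F_k\ind_{\{|F_k|\le2^{n/2}\}}$, and define
\[
\Delta_n=2^{-n/2}\sum_{k\in\G_n}F_k,\qquad\Delta_n'=2^{-n/2}\sum_{k\in\G_n}(F_k'-\E[F_k'|\calF_n]).
\]
The conditional probability that $F_k'\ne F_k$ for some $k\in\G_n$ is at most $\rho_n$, and so is $2^{-n/2}\sum_{k\in\G_n}|\E[F_k'|\calF_n]|$. Thus $\Delta_n-\Delta_n'\to0$ a.s.

Let $\sigma_n^2=\Var(\Delta_n'|\calF_n)$. By Lemma \ref{LLN}, $2^{-n}\sum_{k\in\G_n}\E[F_k^2|\calF_n]\to\sigma^2$. For fixed $K\ge2$ and large $n$, $F_k'\ne F_k$ forces $\Theta(\xi_k)>K$ or $|X_k|>K$. Hence
\[
\E[F_k^2-F_k'^2|\calF_n]\le C(1+|X_k|^p)\,\E[\Theta(\xi_1)^2;\Theta(\xi_1)>K]+C(|X_k|-K/2)_+^p .
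\]
Using Lemma \ref{LLN} again and letting $K\to\infty$, we get $\sigma_n\to\sigma$ a.s.

\emph{Coupling.} Let $\Psi$ be the standard normal distribution function and $\Psi_n$ the conditional distribution function of $\Delta_n'$ given $\calF_n$. By the Berry--Esseen inequality,
\[
\sup_x|\Psi_n(\sigma_nx)-\Psi(x)|\le\rho_n':=C\rho_n/\sigma_n^3\qquad\text{when }\sigma_n>0,
\]
and these bounds are a.s.\ summable. Take i.i.d.\ uniform variables $U_n$ on $[0,1]$, independent of the process, and put
\[
g_n=\Psi^{-1}\bigl((1-U_n)\Psi_n(\Delta_n'-)+U_n\Psi_n(\Delta_n')\bigr).
\]
Given $\calF_n$ and $U_0,\dots,U_{n-1}$, the variable $g_n$ is standard normal. So the $g_n$ are i.i.d., and $|\Psi(g_n)-\Psi(\Delta_n'/\sigma_n)|\le\rho_n'$. For each $t>0$, there is $\kappa_t>0$ such that $|\Psi(x\pm t)-\Psi(x)|\ge\kappa_t\Psi(-|x|)$ for all $x$. Hence the conditional probability that $|\Delta_n'/\sigma_n-g_n|>t$ is at most $2\rho_n'/\kappa_t$. By Borel--Cantelli, $\Delta_n=\sigma g_n+o(1+|g_n|)$ a.s. Summing over generations,
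\[
T_n=\sigma G_n+o(1+G_n^*)\quad\text{a.s.},\qquad G_n=\sum_{l<n}2^{(l-n)/2}g_l,\quad G_n^*=\sum_{l<n}2^{(l-n)/2}|g_l| .
\]

\emph{Conclusion.} The sequence $(G_n^*)$ is bounded in $L^2$. Almost surely, $G_n^*=\calO(\sqrt{\log n})$ and $\sum_{l\le n}G_l^{*2}=\calO(n)$. So it suffices to prove the three statements for $G_n$, with $\sigma=1$. This is a stable Gaussian autoregression with variance $1-2^{-n}$. The convergence in law is clear, and the quadratic law follows from the ergodic theorem. Borel--Cantelli gives $\limsup|G_n|/\sqrt{2\log n}\le1$. Finally, for fixed $J$, the variables $G_{iJ}-2^{-J/2}G_{(i-1)J}$ are i.i.d.\ $\calN(0,1-2^{-J})$. Hence $\limsup G_n/\sqrt{2\log n}\ge(1-2^{-J})^{1/2}-2^{-J/2}$, and we let $J\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}
Assume \eqref{four}. By \eqref{mart} and Lemma \ref{LLN},
\[
E_n=(\Gamma^{-1}+o(1))\,|\T_{n-1}|^{-1/2}M_n\as
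\]
For $u\in\R^4$, Proposition \ref{gauss} applies with $p=4$ to $u^t\Gamma^{-1}M_n$, and $\sigma^2=u^t\Omega u$. We obtain \eqref{c1} by the Cram\'er--Wold device, \eqref{c2} by using a countable dense set of unit vectors $u$, and \eqref{c3} by polarization.

Conversely, assume (H.2) and that \eqref{four} fails. By Lemma \ref{tool}(b), it suffices to prove that
\begin{equation}\label{blow}
2^n\bigl(\|w\|_n^2+\|w'\|_n^2\bigr)\to\infty\as
\end{equation}
Indeed, we then have $\liminf\P(\|E_n\|>K)\ge\delta$ for every $K$, with $\delta$ independent of $X_1$.

If $\lambda>2$, then $2\gamma_2>\log2$, and \eqref{blow} follows from \eqref{wlow} and Proposition \ref{growth}. If $\lambda=2$, then \eqref{weights} gives $\|w'\|_n+|\ol X_n|\,\|w\|_n\ge Z_n^{1/2}/|\T_n|$, and we use \eqref{bounded} and Lemma \ref{diverge}. If $\lambda<2$, Lemma \ref{LLN} shows that $\ol X_n$, $2^{-n}Z_n$ and $2^{-n}D_n$ are bounded. Since
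\[
D_n^2\|w\|_n^2\ge\tfrac12Z_n(4)-\ol X_n^2Z_n,
\]
Lemma \ref{diverge} with $p=4$ gives \eqref{blow}. \qed

\subsection{Proof of Theorem \ref{variance}}
By Lemma \ref{LLN}, $|\T_n|^{-1}\sum_{k\in\T_n}\psi_k\psi_k^t\to Q$ a.s. We first replace the residuals by the true $V_k$. For $k\in\G_l$, we have $\wh V_{2k+i}-V_{2k+i}=-\Phi_k^te_l^i$, where $e_l^i$ is the relevant half of $\wh\theta_l-\theta$. By \eqref{c2}, $\|e_l^i\|=\calO(2^{-l/2}\sqrt{\log l})$. Moreover $\sum_{k\in\G_l}\|\Phi_k\|^2\|\psi_k\|=\calO(2^l)$. Therefore
\[
\Bigl\|\sum_{k\in\G_l}(\wh V_{2k+i}\wh V_{2k+j}-V_{2k+i}V_{2k+j})\psi_k\Bigr\|
=\calO\bigl(\log l+2^{-l/2}\sqrt{\log l}\,\|J_l\|\bigr)\as
\]
where $J_l$ collects the two matrices $\sum_{k\in\G_l}V_{2k+i}\psi_k\Phi_k^t$, $i=0,1$.

The entries of $V_{2k+i}\psi_k\Phi_k^t$ and of $(V_{2k+i}V_{2k+j}-\psi_k^t\nu^{ij})\psi_k$ are polynomials of degree at most four in $X_k$, whose coefficients are centered square integrable functions of $\xi_k$. Under \eqref{four}, their sums over $\G_l$ are $o(2^l)$ by Lemma \ref{LLN}, which proves consistency. Under the eighth moment assumptions, Proposition \ref{gauss} with $p=8$ gives $J_l=\calO(2^{l/2}\sqrt{\log l})$. Hence
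\[
\sum_{k\in\T_{n-1}}\psi_k\psi_k^t\,(\wh\nu_n^{\,ij}-\nu^{ij})=\sum_{k\in\T_{n-1}}(V_{2k+i}V_{2k+j}-\psi_k^t\nu^{ij})\psi_k+\calO(n\log n)\as
\]
We apply Proposition \ref{gauss} to the sum on the right-hand side and conclude as for Theorem \ref{CLT}. \qed

\end{document}
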